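\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\stsys}{stsys}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\IQ}{IQ}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\gm{{\mathcal G}}
\def\cB{{\mathcal B}}
\def\la{\langle}
\def\ra{\rangle}
\def\m{\medskip}

\begin{document}

\title[Stable Systoles and Formality]{Stable Systoles, Isoperimetric Quotients and Formality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov proposed to derive systolic inequalities from Massey products of arbitrary length. Katz and Rudyak did this for certain triple products, at the cost of an isoperimetric quotient in the inequality. We show that every non-formal closed orientable manifold satisfies an inequality of this kind, and we prove a converse. In particular, a closed simply connected manifold of even dimension $\ge4$ is formal if and only if it carries Riemannian metrics of bounded volume, with all stable systoles at least $1$, whose linear isoperimetric constants below the middle dimension tend to zero.
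\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, $M$ is a smooth closed connected oriented manifold of dimension $n\ge4$. Gromov~\cite{Gr} showed that a non-zero top-dimensional cup product gives a lower bound for the volume of $M$ by a product of stable systoles. Dranishnikov and Rudyak~\cite{DR} asked whether this theorem can be inverted, and obtained a converse in a number of cases.

Gromov also outlined a program of finding inequalities associated with Massey products of any length, see \cite[7.4.C$'$, 7.5.C]{Gr} and the account in \cite[Section 1]{Ka}. These inequalities contain a linear isoperimetric constant $\IQ_k$ of the metric. The first one was proved by Katz and Rudyak~\cite{KR} for a triple product in a manifold with unit Betti numbers. Katz~\cite{Ka} allowed arbitrary Betti numbers, and one of his results is the following.

\begin{thm}[Katz]\label{t:katz}
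Let $n=7$. Assume that the cup product vanishes on $H^2(M;\R)$, that some triple Massey product of classes of degree $2$ is non-trivial, and that $H^4(M;\Z)$ is torsion free. Then there is $C>0$ such that
\[
\stsys_2(\gm)^4\le C\,\IQ_4(\gm)\vol(\gm)
\]
for every Riemannian metric $\gm$ on $M$.
\end{thm}

The aim of this paper is to find out which manifolds satisfy an inequality of this type. The answer is given by formality in the sense of Sullivan~\cite{Su}. Every non-formal manifold satisfies one, with no assumption on the length of the Massey products, the cup product or the torsion. Conversely, a formal manifold with $b_1=0$ satisfies none, provided that $n$ is even or $b_2=0$. This gives a Riemannian characterization of formality. The metric conditions considered earlier, geometric formality~\cite{Ko} and scalability~\cite{BM}, imply formality but are strictly stronger.

\m We now give the definitions. For a form $\alpha$ on a Riemannian manifold, $\|\alpha\|$ denotes its comass, that is, the supremum of its values on orthonormal frames. The comass $\|x\|$ of a class $x\in H^k(M;\R)$ is the infimum of the comasses of its representatives. It is dual to the stable norm on $H_k(M;\R)$, see~\cite{Fed}. The {\em stable systole} $\stsys_k(\gm)$ is the least stable norm of a non-zero element of the integral lattice in $H_k(M;\R)$. It equals $\infty$ if $b_k(M)=0$.

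Following \cite{KR,Ka}, define the {\em isoperimetric quotient}
\[
\IQ_k(\gm)=\sup_{\alpha}\ \inf\bigl\{\|\beta\|/\|\alpha\| \bigm| d\beta=\alpha\bigr\},
\]
where $\alpha$ runs over the non-zero exact $k$-forms. By duality, this is the best constant in the linear isoperimetric inequality for filling null-homologous real $(k-1)$-cycles. We denote by $m$ the largest integer less than $n/2$ and put
\[
\IQ(\gm)=\max_{1\le k\le m+1}\IQ_k(\gm).
\]
So $\IQ$ governs the filling of cycles of dimension less than $n/2$. It scales like length.

\begin{defin}\label{d:free}
We call $M$ {\em isoperimetrically free} if there are a number $V$ and Riemannian metrics $\gm_\nu$ on $M$ such that
\[
\vol(\gm_\nu)\le V,\qquad \stsys_k(\gm_\nu)\ge1\quad(1\le k\le n),\qquad \IQ(\gm_\nu)\to0.
\]
\end{defin}

To write down an explicit inequality, fix a norm $|\cdot|$ on $H^*(M;\R)$, and let $\sigma(\gm)$ be the largest number $\sigma$ such that
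\[
\|x\|\le\sigma^{-k}|x|\quad\text{for all } x\in H^k(M;\R),\ k\ge1.
\]
Up to a constant factor, $\sigma(\gm)$ is at most $\min_k\stsys_k(\gm)^{1/k}$, and the two are comparable if all Betti numbers are at most $1$. We always have $\sigma^n\le C\vol$. The inequality that we study is
\begin{equation}\label{eq:main}
\sigma(\gm)^{n+1}\le C\,\IQ(\gm)\vol(\gm),
\end{equation}
with $C$ independent of $\gm$.

\m We prove that a non-formal manifold satisfies \eqref{eq:main} and is not isoperimetrically free (Theorem~\ref{t:nonformal}). The same is true, for an elementary reason, if $b_1(M)>0$. In the other direction, if $M$ is formal, $b_1(M)=0$, and either $n$ is even or $b_2(M)=0$, then $M$ is isoperimetrically free and \eqref{eq:main} fails (Theorem~\ref{t:formal}). Hence, in every dimension, a manifold with $b_1=0$ is formal exactly when $M\times M$ is isoperimetrically free. The converse for $M$ itself is left open when $n$ is odd and $b_2(M)>0$, see Remark~\ref{r:odd}.

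As in \cite{Bab,DR}, our metrics come from maps of $M$ to a complex. An upper bound for $\IQ$ does not pass to a pulled back metric, because a small cycle in a fiber of the map may have only large fillings. So we first remove the low-dimensional rational homology of the fibers.

This is done in Section~\ref{s:maps}. In Section~\ref{s:metrics} we construct the metrics and estimate their isoperimetric quotients. Section~\ref{s:models} treats minimal models of manifolds with small isoperimetric quotients, and Section~\ref{s:main} contains the main theorems.

\section{Deformations of maps and inverse images of cells}\label{s:maps}

Let $Z$ be obtained from a finite simply connected complex by attaching finitely many $k$-cells, $k\ge2$. Identify each open $k$-cell $e$ with $\R^k$, and let $Z^*$ be the complement of the origins of these cells. Let $N$ be a compact connected $n$-manifold, possibly with corners, and let $F:N\to Z$ be transverse to the origins. We denote the inverse image of the origin of $e$ by $S_e$ and put $S=\bigcup S_e$. Let $\Phi$ be the homotopy fiber of $F:N\setminus S\to Z^*$. It is connected, since $N\setminus S$ is connected and $Z^*$ is simply connected. Pushing $S_e$ off itself in the direction of the first axis of $\R^k$, we get a map $S_e\to\Phi$.

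The next lemma is a version of Quinn's construction of almost canonical inverse images~\cite{Q}.

\begin{lem}\label{l:surgery}
If $0\le 2i\le n-k$, then after a homotopy of $F$ all the maps $S_e\to\Phi$ are $i$-connected. The homotopy can be taken fixed on a given collar of $\partial N$ in which $S$ is a product.
\end{lem}

\begin{proof}
For $i=0$ we only need $S_e\ne\emptyset$. We move the image of a small ball inside $Z^*$ into $e$ and push it across the origin.

Let $i\ge1$ and assume that the maps are $(i-1)$-connected. The space $\Phi$ fibers over $N\setminus S$ with fiber $\Omega Z^*$, so it has the homotopy type of a complex with finite skeleta. Hence each map $S_e\to\Phi$ becomes $i$-connected after we attach finitely many $i$-cells to $S_e$, see~\cite{W}. By general position, since $2(i-1)<n-k$ and $2i<n$, these cells are represented by disjoint embedded disks $\Delta\subset N$ that miss the collar and meet $S$ normally along $\partial\Delta\subset S_e$ only. Each disk comes with a homotopy in $Z^*$, fixed near $\partial\Delta$, from $F|_{\Delta\setminus\partial\Delta}$ to a map into the positive first axis of $e$.

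The last $k-1$ coordinates of $e$ give a normal $(k-1)$-frame to $\Delta$ along $\partial\Delta$. It extends over $\Delta$, because the Stiefel manifold $V_{k-1}(\R^{n-i})$ is $(n-i-k)$-connected. So, after a homotopy that does not change $S$, there are coordinates $(x,y,w)\in\R^i\times\R^{k-1}\times\R^{n-k-i+1}$ near $\Delta$ in which
\[
\Delta=\{|x|\le1,\ y=0,\ w=0\},\qquad F(x,y,w)=(1-|x|^2,\,y).
\]
Decrease the first component of $F$ near $\Delta$ so that the subset of $\{y=0\}$ where it is non-positive gains a thin handle $D^i\times D^{n-k-i+1}$ with core $\Delta$. Do this for all the disks. We get a map $F'$ whose inverse images $S_e'$ are obtained from $S_e$ by surgeries on the spheres $\partial\Delta$. Let $S'$ and $\Phi'$ correspond to $F'$.

Let $E$ be the complement in $N$ of $S$ and of the handles. On $E$ the maps $F$ and $F'$ are homotopic in $Z^*$; let $\Phi_E$ be their homotopy fiber. Up to homotopy, $N\setminus S$ is obtained from $E$ by attaching cells of dimension $n-i\ge i+2$, and $N\setminus S'$ by attaching cells of dimension $i+k-1\ge i+1$. Thus $\Phi_E\to\Phi$ is $(i+1)$-connected and $\Phi_E\to\Phi'$ is $i$-connected.

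Let $T\subset S'_e$ be the union of $S_e\cap S_e'$ with parallel copies of the cores. Up to homotopy, both $S_e'$ and the union of $S_e$ with its disks are obtained from $T$ by attaching cells of dimension $>i$. Hence $T\to\Phi$ is $i$-connected. This map factors through $\Phi_E$, and we conclude in turn that $T\to\Phi_E$, $T\to\Phi'$ and $S_e'\to\Phi'$ are $i$-connected.
\end{proof}

We need a Riemannian version of the transverse maps to CW complexes of \cite[Chapter VII]{BRS}. Let $X$ be a finite CW complex with one $0$-cell and no $1$-cells. For a $k$-cell $e$, $k\ge2$, let $B_e\subset\R^k$ be the closed ball of radius $3$, with polar coordinates $(\rho,u)$. Let $\varphi_e:S^{k-1}\to X^{(k-1)}$ be the attaching map. We choose the characteristic map $\chi_e:B_e\to X$ so that it takes $\{\rho<2\}$ homeomorphically onto $e$ and equals $\varphi_e(u)$ for $\rho\ge2$. Suppose that each $B_e$ has a Riemannian metric $h_e$ which for $\rho\ge1/2$ has the form $d\rho^2+h_{\partial e}$, where $h_{\partial e}$ is a metric on $S^{k-1}$.

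\begin{defin}\label{d:block}
The following two notions are defined together by induction on $\dim X$. The complex $X$ is {\em adapted} if each $\varphi_e:(S^{k-1},h_{\partial e})\to X^{(k-1)}$ is a block map. A {\em block map} $F:(N,h)\to X$ from a closed Riemannian $n$-manifold to an adapted complex is a map together with the following data.
\begin{enumerate}
\item[(a)] A filtration $N=N_n\supset\dots\supset N_1=N_0$ by compact $n$-manifolds with corners, with $F(N_k)\subset X^{(k)}$.
\item[(b)] For the $k$-cells $e$, disjoint isometrically embedded Riemannian products $B_e\times S_e\subset N_k$, called {\em blocks}. Here $S_e$ is a compact manifold with corners, the block meets $\partial N_k$ in $B_e\times\partial S_e$, and $F(x,s)=\chi_e(x)$ on it. The set $N_{k-1}$ is the complement in $N_k$ of the sets $\{\rho<2\}\times S_e$.
\end{enumerate}
We require that on the {\em collar} $\{2\le\rho\le3\}\times S_e$ the blocks of lower cells are the products of the blocks of $\varphi_e$ with $[2,3]\times S_e$.
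\end{defin}

\begin{lem}\label{l:block}
Every map from a closed manifold to an adapted complex is homotopic to a block map for some metric $h$. Every finite complex with one $0$-cell and no $1$-cells is homotopy equivalent to an adapted one with the same number of cells in each dimension.
\end{lem}

\begin{proof}
We make the map cellular and use descending induction on $k$. Suppose that $F:N_k\to X^{(k)}$ and the blocks of higher cells have been constructed. Let $P$ be the part of $N_k$ covered by their collars. It is a collar neighborhood of $\partial N_k$. On $P$ the metric and the remaining blocks are already prescribed. The prescriptions that come from different cells agree, because the attaching maps are block maps. (To extend smoothly beyond $P$, we work with slightly longer collars and shorten them at each step.)

Make $F$ transverse to the centers of the $k$-cells without changing it on $P$, and let $S_e$ be the inverse images. By the tubular neighborhood theorem, the tubes $B_e\times(S_e\cap P)$ extend to disjoint tubes $B_e\times S_e$ that are compatible with the normal framings. As in the Pontryagin--Thom construction, deform $F$ rel $P$ so that it equals $\chi_e$ on each tube and maps the complement of the tubes to $X^{(k-1)}$. Extend the metric from $S_e\cap P$ to $S_e$, and give the tube the product metric. This completes the step. At the end we extend $h$ over $N_0$ arbitrarily.

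The second assertion follows if we apply the first one to the attaching maps, skeleton by skeleton.
\end{proof}

For a map $F:M\to X$ with $\dim X\le n$, let $\deg_eF$ be the coefficient of the $n$-cell $e$ in the cellular cycle $F_*[M]$.

\begin{prop}\label{p:fibers}
Let $X$ be an adapted complex of dimension $\le n$ which has no $2$-cells if $n$ is odd. Let $F:M\to X$ induce an isomorphism in rational homology. Then $F$ is homotopic to a block map such that:
\begin{enumerate}
\item $\widetilde H_j(S_e;\Q)=0$ whenever $j+\dim e\le m+1$;
\item $F_*:H_j(M_k;\Q)\to H_j(X^{(k)};\Q)$ is onto for $j\le m+1$ and all $k$;
\item for each $n$-cell $e$, the set $S_e$ consists of $|\deg_eF|$ points.
\end{enumerate}
\end{prop}

\begin{proof}
We use rational coefficients and the convention $\widetilde H_{-1}(\emptyset)=\Q$. Let $K_j(M_k)$ be the $(j+1)$-st homology of the mapping cone of $M_k\to X^{(k)}$. We follow the induction of Lemma~\ref{l:block} and show along the way that
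\begin{equation}\label{eq:K}
K_j(M_k)=0\quad\text{for } j\le m.
\end{equation}
This implies (2) and the connectedness of $M_k$, and it holds for $k=n$. Since $H_t(M_k,M_{k-1})=\bigoplus_e H_{t-k}(S_e)$, where $e$ runs over the $k$-cells, we have an exact sequence
\begin{equation}\label{eq:exact}
\bigoplus_e\widetilde H_{j+1-k}(S_e)\longrightarrow K_j(M_{k-1})\longrightarrow K_j(M_k).
\end{equation}
So \eqref{eq:K} passes from $k$ to $k-1$ once (1) holds for the $k$-cells.

For $k=n$ we cancel the pairs of points of $S_e$ with opposite signs by the Hopf trick, see \cite{Eps} and \cite[Section 2]{DR}. This is possible because $X$ is simply connected and $n>2$, and it gives (3). For $k\ge m+3$, and in particular for $k=n$, condition (1) is empty.

Let $k\le m+2$, suppose that $X$ has $k$-cells, and put $i=m+2-k$. The inequality $2i\le n-k$ means $k\ge2$ for even $n$ and $k\ge3$ for odd $n$, so it holds. Before we extend the tubes, we apply Lemma~\ref{l:surgery} to $M_k\to X^{(k)}$. Then the maps $S_e\to\Phi$ are $i$-connected, and $\Phi$ is the homotopy fiber of $M_{k-1}\to X^{(k-1)}$.

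It remains to show that $\widetilde H_j(\Phi)=0$ for $j<i$. Otherwise take the least $j$ with $\widetilde H_j(\Phi)\ne0$, so that $1\le j<i\le m$. Since $X^{(k-1)}$ is simply connected, the Serre spectral sequence gives $K_j(M_{k-1})\cong H_j(\Phi)$. But the left term of \eqref{eq:exact} vanishes because $j+1-k<j$, and the right term vanishes by \eqref{eq:K}. This is a contradiction.
\end{proof}

\section{Metrics associated with block maps}\label{s:metrics}

In this section $X$ is a fixed adapted complex. The letter $C$ denotes constants that depend only on $X$ and $n$. It is essential that they do not depend on the map.

Choose smooth functions $\mu,\kappa:[0,3]\to[0,1]$ as follows. The function $\mu$ vanishes near $0$ and equals $1$ for $\rho\ge1/2$. The function $\kappa$ is non-increasing, equals $1$ for $\rho\le1$, and vanishes for $\rho\ge3/2$.

By induction on the skeleta of $X$ we assign to each block map $F:(N,h)\to X$ a positive semidefinite metric $G$ on $N$. Let $G_{\partial e}$ be the one assigned to $\varphi_e$, and put
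\[
g_e=\mu(\rho)\,G_{\partial e}+\kappa(\rho)\,h_e\quad\text{on }B_e.
\]
We let $G$ be zero on $N_0$ and equal to the pullback of $g_e$ on $B_e\times S_e$. On the collar $g_e=G_{\partial e}$, so these definitions agree and $G$ is smooth. For $0<\theta\le1$ consider the Riemannian metric
\[
\gm_\theta=G+\theta^2h.
\]
On each block it is the Riemannian product of $(B_e,\,g_e+\theta^2h_e)$ and $(S_e,\,\theta^2h)$. All comasses in this section refer to these metrics. For each $k$-cell we fix a $k$-form $\omega_e$ on $B_e$ with integral $1$ and support in $\{\rho<1\}$, and we use the same symbol for its pullback to the block. We also fix a norm $|\cdot|$ on the cellular cochains of $X$.

\begin{lem}\label{l:calibr}
Let $F:N\to X$ be a block map and let $c$ be a real cellular $p$-cocycle on $X$, $p\ge2$. Then $\|F^*[c]\|\le C|c|$ for all $\theta$.
\end{lem}

\begin{proof}
It suffices to treat a basis of the cocycles. By the same induction as above, we assign a closed form to each block map. It is zero on $N_{p-1}$ and equals $c(e)\omega_e$ on the blocks of the $p$-cells.

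Let $\dim e=k>p$. The form assigned to $\varphi_e$ is exact on $S^{k-1}$; for $k=p+1$ this follows from $\delta c=0$. So its radial pullback to $\{\rho\ge1\}$ extends to a closed form on $B_e$. Fix one such extension and pull it back to $B_e\times S_e$. Its comass is bounded, since $g_e\ge h_e$ for $\rho\le1$ and $g_e\ge G_{\partial e}$ for $\rho\ge1$.

The resulting form represents $F^*[c]$ on $N_p$. It does so on $N$ too, because $H^p(N_k,N_{k-1};\R)=0$ for $k>p$.
\end{proof}

\begin{lem}\label{l:extend}
Let $e$ be a $k$-cell, let $\alpha$ be a closed $p$-form on $B_e\times S_e$, $p\ge1$, and let $\beta$ be a primitive of $\alpha$ on the collar. Then there are a form $\beta'$ on $B_e\times S_e$, equal to $\beta$ near $\{\rho=3\}$, and a closed $(p-k)$-form $\tau$ on $S_e$ such that
\[
\alpha=d\beta'+\omega_e\wedge\tau,\qquad \|\beta'\|+\|\tau\|\le C(\|\alpha\|+\|\beta\|).
\]
If $p<k$ then $\tau=0$. If $p=k$ then
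\begin{equation}\label{eq:tau}
\tau(s)=\int_{B_e\times s}\alpha-\int_{\partial B_e\times s}\beta.
\end{equation}
\end{lem}

\begin{proof}
For $\rho\ge1/2$ the metric on $B_e$ is
\[
G_{\partial e}+(\kappa(\rho)+\theta^2)(d\rho^2+h_{\partial e}).
\]
Thus the radial segments have bounded length, and the metric of the slice $\{\rho\}\times S^{k-1}\times S_e$ does not increase with $\rho$. Choose a smooth function $r:[1/2,3]\to[2,3]$ which is constant on $[1/2,2]$, equals $\rho$ near $3$, and satisfies $r(\rho)\ge\rho$ and $0\le r'\le1$. Then the map $R(\rho,u,s)=(r(\rho),u,s)$ is $1$-Lipschitz. Write $\alpha=\alpha_0(\rho)+d\rho\wedge\alpha_1(\rho)$, where $\alpha_0$ and $\alpha_1$ are forms on the slices, and put
\[
\tilde\beta=R^*\beta-\int_\rho^{r(\rho)}\alpha_1(t)\,dt.
\]
By the homotopy formula $d\tilde\beta=\alpha$ for $\rho\ge1/2$. By the monotonicity of the slices, $\|\tilde\beta\|\le\|\beta\|+C\|\alpha\|$.

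Fix a function $\zeta(\rho)$ that vanishes for $\rho\le0.6$ and equals $1$ for $\rho\ge0.7$. The form $\alpha'=\alpha-d(\zeta\tilde\beta)$ is closed and supported in $\{\rho\le0.7\}\times S_e$. On the ball $\{\rho\le1\}$ the metrics $g_e+\theta^2h_e$ are uniformly equivalent to the Euclidean one, so $\|\alpha'\|\le C(\|\alpha\|+\|\beta\|)$.

Now apply the Poincar\'e lemma for forms with compact vertical support \cite[\S6]{BT} to the open unit ball. It gives $\alpha'=d\eta+\omega_e\wedge\tau$, where $\tau$ is the integral of $\alpha'$ along the ball and $\eta$ has compact support in $\{\rho<1\}\times S_e$. The operators that produce $\eta$ and $\tau$ consist of iterated integrations in the variables of the ball and multiplications by fixed forms on the ball. Since the metric is a product, they are bounded in comass by a constant that does not depend on $S_e$. Put $\beta'=\zeta\tilde\beta+\eta$. Formula \eqref{eq:tau} follows from Stokes' theorem.
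\end{proof}

\begin{prop}\label{p:metric}
Let $F:M\to X$ be a block map as in Proposition~$\ref{p:fibers}$. Then for all sufficiently small $\theta$,
\[
\IQ(\gm_\theta)\le C,\qquad \vol(\gm_\theta)\le C\sum_{\dim e=n}|\deg_eF|.
\]
\end{prop}

\begin{proof}
As $\theta\to0$, the volume of $\gm_\theta$ tends to that of $G$. The rank of $G$ is less than $n$ on $M_{n-1}$, and the rest of $M$ consists of $\sum|\deg_eF|\ge1$ balls with the fixed metrics $g_e$. This proves the second estimate.

On a compact Riemannian manifold with corners, each exact form has a primitive whose comass is at most a fixed multiple of its own. (Use the Poincar\'e lemma and a finite good cover.) Let $K$ be such a constant for $(M_0,h)$ and for all $(S_e,h)$. It depends on $F$, but for the metric $\theta^2h$ it becomes $K\theta$. We take $\theta\le1/K$.

Let $\alpha$ be an exact $p$-form on $M$, where $1\le p\le m+1$ and $\|\alpha\|\le1$. On $M_1=M_0$ the metric is $\theta^2h$, so $\alpha$ has a primitive of comass $\le1$ there. Suppose that $\beta$ is a primitive on $M_{k-1}$ with $\|\beta\|\le C$. Apply Lemma~\ref{l:extend} to all the $k$-cells. We obtain a form $\beta'$ on $M_k$ such that
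\[
\alpha=d\beta'+\sum_e\omega_e\wedge\tau_e,\qquad \|\beta'\|,\ \|\tau_e\|\le C.
\]
We show that $\alpha$ has a primitive of comass $\le C$ on $M_k$.

{\em Case $k>p$.} All $\tau_e$ vanish, and $\beta'$ is such a primitive.

{\em Case $k<p$.} The degree of $\tau_e$ lies between $1$ and $m+1-k$. By Proposition~\ref{p:fibers}(1), the form $\tau_e$ is exact, so $\tau_e=d\xi_e$ with $\|\xi_e\|\le\|\tau_e\|$. The required primitive is $\beta'+(-1)^k\sum\omega_e\wedge\xi_e$.

{\em Case $k=p$.} Each $S_e$ is connected by Proposition~\ref{p:fibers}(1), so $\tau_e$ is a constant. These constants form a cellular $p$-cochain $c$ with $|c|\le C$. The form $\sum c(e)\omega_e$ is exact on $M_p$, and it represents the image of $[c]\in H^p(X^{(p)};\R)$ under $F^*$. By Proposition~\ref{p:fibers}(2) we get $[c]=0$. Since $X$ is a fixed finite complex, $c=\delta b$ for some $b$ with $|b|\le C$.

The form $\sum b(e')\omega_{e'}$, where $e'$ runs over the $(p-1)$-cells, is closed on $M_{p-1}$ and has comass $\le C$. Its integral over $\partial B_e\times s$ equals $\delta b(e)=c(e)$. Add this form to $\beta$ and apply Lemma~\ref{l:extend} again. Now all $\tau_e$ vanish by \eqref{eq:tau}.

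After at most $n$ steps we have a primitive of comass $\le C$ on $M$.
\end{proof}

\section{Some results on minimal models}\label{s:models}

In this section $b_1(M)=0$. We write $H=H^*(M;\R)$, and $\Omega(M)$ is the de Rham algebra. The minimal models of $\Omega(M)$ and of $(H,0)$ have finite type and have no generators of degree $1$. A {\em $k$-model} of $M$ is a morphism $\phi:A\to\Omega(M)$ from a minimal algebra generated in degrees $\le k$ such that $\phi^*$ is bijective in degrees $\le k$ and injective in degree $k+1$. It is the initial part of a minimal model, and so it is unique up to isomorphism and homotopy \cite{Su}.

We use the following criterion, which combines Theorem 3.1 of \cite{FM} with the description of $s$-formality in Section 2 of that paper.

\begin{thm}[Fern\'andez--Mu\~noz]\label{t:FM}
Suppose that $\phi:A\to\Omega(M)$ is an $m$-model and that some morphism of differential algebras $A\to(H,0)$ induces $\phi^*$ on all of $H^*(A)$. Then $M$ is formal.
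\end{thm}

Small primitives will give us this condition approximately, and the next lemma makes it exact. Call a sequence $\gamma_\nu$ of automorphisms of the graded algebra $H$ {\em admissible} if they all act identically on $H^n$ and preserve the same graded lattice $L\subset H^*(M;\Q)$.

\begin{lem}\label{l:arith}
Let $\gamma_\nu$ be admissible and let $\phi_\nu:A\to\Omega(M)$ be $k$-models. Suppose that the maps $\gamma_\nu^{-1}\phi_\nu^*$ converge to a linear map $\ell:H^*(A)\to H$ and coincide with $\ell$ in degrees $\le k$. Then, along a subsequence, there are automorphisms $u_\nu$ of $A$ that tend to the identity and satisfy $\phi_\nu^*u_\nu^*=\gamma_\nu\ell$.
\end{lem}

\begin{proof}
Compare $\phi_1$ with a rational $k$-model of $M$. This gives $A$ a rational structure for which $\phi_1^*$ is defined over $\Q$. Then $\mathbf G=\Aut A$ is a linear algebraic group over $\Q$. Its action on $H^{\le k}(A)$, which we identify with $H^{\le k}$ by $\phi_1^*$, is a $\Q$-homomorphism $\pi:\mathbf G\to GL(H^{\le k})$.

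The kernel $\mathbf U$ of $\pi$ is unipotent. Indeed, write $A=\Lambda V$. The natural exact sequences
\[
H^j(A)\to V^j\to H^{j+1}(\Lambda V^{<j})
\]
show by induction on $j\le k$ that $\mathbf U$ acts unipotently on the indecomposables.

By uniqueness of $k$-models, $\phi_\nu^*=\phi_1^*w_\nu^*$ for some $w_\nu\in\mathbf G(\R)$. The elements $\pi(w_\nu)=\gamma_\nu\gamma_1^{-1}$ preserve the lattice $L^{\le k}$. We recall two facts \cite[Theorems 4.1 and 4.12]{PR}. First, $\pi(\mathbf G(\Z))$ is an arithmetic subgroup of $\pi(\mathbf G)$, and so it is commensurable with the stabilizer of $L^{\le k}$ in $\pi(\mathbf G)$. Second, $\mathbf U(\Z)$ is cocompact in $\mathbf U(\R)$. By the first fact we may assume that all $w_\nu$ lie in one set $\mathbf G(\Z)\mathbf U(\R)w$. By the second we may then assume that
\[
w_\nu=g_\nu c_\nu,\qquad g_\nu\in\mathbf G(\Z),\qquad c_\nu\to c\in\mathbf G(\R).
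\]

The maps $\gamma_\nu^{-1}\phi_1^*g_\nu^*$ converge to $\ell\,(c^*)^{-1}$. They lie in one lattice of $\Hom(H^{\le n}(A),H)$, because $\mathbf G(\Z)$ preserves a rational lattice in $H^{\le n}(A)$ and $\gamma_\nu$ preserves $L$. Hence they equal $\ell\,(c^*)^{-1}$ for large $\nu$. Put $u_\nu=c_\nu^{-1}c$.
\end{proof}

\begin{prop}\label{p:formal}
Let $\gm_\nu$ be metrics on $M$ such that $\IQ(\gm_\nu)$ is bounded and $\IQ(\gm_\nu)\vol(\gm_\nu)\to0$. Suppose that there is an admissible sequence $\gamma_\nu$ such that, for each homogeneous $x\in H$, the $\gm_\nu$-comass of $\gamma_\nu x$ is bounded. Then $M$ is formal.
\end{prop}

\begin{proof}
The comass of a form with index $\nu$ is taken in the metric $\gm_\nu$. Choose linear maps $a_\nu$ from $H^{>0}$ to closed forms so that $[a_\nu x]=\gamma_\nu x$ and $\|a_\nu x\|$ is bounded for each $x$. Extend them multiplicatively to the free graded commutative algebra $\Lambda H^{>0}$.

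Let $\cB$ be the graded algebra of all sequences of forms
\[
\alpha_\nu=a_\nu(P_\nu)+\varepsilon_\nu,
\]
where $P_\nu$ is a convergent sequence of fixed degree in $\Lambda H^{>0}$ and $\|\varepsilon_\nu\|=O(\IQ(\gm_\nu))$. Every such sequence has bounded comass. Let $\lambda(\alpha)$ be the image of $\lim P_\nu$ in $H$. Since $\IQ(\gm_\nu)\vol(\gm_\nu)\to0$, we have
\[
\lim_\nu\int_M\alpha_\nu\wedge a_\nu x=\la\lambda(\alpha)\cup x,[M]\ra\quad\text{for all }x\in H.
\]
By Poincar\'e duality, $\lambda:\cB\to H$ is a well-defined homomorphism of algebras, and
\begin{equation}\label{eq:limit}
\gamma_\nu^{-1}[\alpha_\nu]\to\lambda(\alpha)\quad\text{if the forms $\alpha_\nu$ are closed.}
\end{equation}

Let $\psi:(\Lambda V,d)\to(H,0)$ be the minimal model of the cohomology algebra, and put $A_k=\Lambda V^{\le k}$. We claim that for each $k\le m$ there are, along a subsequence, morphisms $\phi_\nu:A_k\to\Omega(M)$ such that
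\begin{enumerate}
\item[(i)] for each $z\in A_k$ the sequence $\phi_\nu(z)$ lies in $\cB$, and $\lambda$ takes it to $\psi(z)$;
\item[(ii)] $\phi_\nu^*=\gamma_\nu\psi^*$ on $H^*(A_k)$.
\end{enumerate}
For $k=1$ we have $A_1=\R$, and there is nothing to prove.

Assume the claim for $k-1$. By the usual construction of the minimal model, we may take $V^k=V'\oplus V''$, where $dV'=0$ and $d$ embeds $V''$ in $H^{k+1}(A_{k-1})$. For $v\in V'$ put $\phi_\nu(v)=a_\nu\psi(v)$. Let $v$ belong to a basis of $V''$. Since $\psi(dv)=0$, the form $\phi_\nu(dv)$ is exact by (ii). It has bounded comass by (i), and its degree is $k+1\le m+1$. Hence it has a primitive $\varepsilon_\nu$ with $\|\varepsilon_\nu\|=O(\IQ(\gm_\nu))$. Put $\phi_\nu(v)=a_\nu\psi(v)+\varepsilon_\nu$.

These extensions satisfy (i). They satisfy (ii) in degrees $\le k$, because all the cocycles of these degrees lie in $A_{k-1}\oplus V'$. By \eqref{eq:limit}, $\gamma_\nu^{-1}\phi_\nu^*\to\psi^*$ in all degrees. Since $\psi^*$ is injective on $H^{k+1}(A_k)$, the morphisms $\phi_\nu$ are $k$-models for large $\nu$. Take $u_\nu$ from Lemma~\ref{l:arith} and replace $\phi_\nu$ by $\phi_\nu u_\nu$. Now (ii) holds. Property (i) is preserved, because $u_\nu(z)\to z$ in a finite-dimensional space. The claim is proved.

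For $k=m$, the morphisms $\phi_\nu$ and $\gamma_\nu\psi$ satisfy the hypothesis of Theorem~\ref{t:FM}.
\end{proof}

\section{Formality and stable systolic inequalities}\label{s:main}

\begin{thm}\label{t:nonformal}
Suppose that $M$ is not formal or that $b_1(M)>0$. Then:
\begin{enumerate}
\item there is $C>0$ such that $\sigma(\gm)^{n+1}\le C\,\IQ(\gm)\vol(\gm)$ for every metric $\gm$ on $M$;
\item $M$ is not isoperimetrically free. That is, for every $V$ there is $c>0$ such that $\IQ(\gm)\ge c$ whenever $\vol(\gm)\le V$ and all the stable systoles of $\gm$ are at least $1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $b_1(M)>0$. Smoothed distance functions show that $\IQ_1\ge\frac12\diam$. Also $\stsys_1\le2\diam$, since loops of length $\le2\diam$ generate $\pi_1(M)$. So $\stsys_1\le4\IQ$. This gives (2), and it gives (1) because $\sigma\le C\stsys_1$ and $\sigma^n\le C\vol$. From now on $b_1(M)=0$ and $M$ is not formal.

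If (1) fails, then after rescaling we get metrics with $\sigma(\gm_\nu)=1$ and $\IQ(\gm_\nu)\vol(\gm_\nu)\to0$. Their volumes are bounded away from zero, so $\IQ(\gm_\nu)\to0$. This contradicts Proposition~\ref{p:formal} with $\gamma_\nu=\mathrm{id}$.

Suppose that (2) fails, and take $\gm_\nu$ as in Definition~\ref{d:free}. As in \cite{BK,Ka}, we use transference for dual lattices: if all non-zero vectors of a lattice in a $b$-dimensional normed space have norm $\ge1$, then the dual lattice contains $b$ independent vectors of dual norm $\le C(b)$. Thus $H$ has a basis of homogeneous integral classes $x_{\nu,i}$ whose $\gm_\nu$-comasses are bounded. In degrees $0$ and $n$ we take the standard generators.

The volumes are bounded, and hence so are the integers
\[
\la x_{\nu,i}\cup x_{\nu,j}\cup x_{\nu,l},[M]\ra.
\]
Passing to a subsequence, we may assume that they do not depend on $\nu$. Then the lattices spanned by these bases have the same Gram determinant for the Poincar\'e pairing, and so they have the same index in the integral lattice. There are finitely many sublattices of a given index, so we may assume that all the bases span one lattice $L$. By Poincar\'e duality, the maps $\gamma_\nu:x_{1,i}\mapsto x_{\nu,i}$ are automorphisms of the algebra $H$. They form an admissible sequence, and we again contradict Proposition~\ref{p:formal}.
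\end{proof}

\begin{thm}\label{t:formal}
Let $M$ be formal with $b_1(M)=0$. Suppose that $n$ is even or $b_2(M)=0$. Then there are Riemannian metrics on $M$ with $\sigma=1$, with uniformly bounded volume, and with arbitrarily small $\IQ$. In particular, $M$ is isoperimetrically free, and \eqref{eq:main} fails for every $C$.
\end{thm}

\begin{proof}
First we find a rational homology equivalence $f:M\to X$, with $X$ as in Proposition~\ref{p:fibers}. Attach finitely many $2$-cells to $M$ to get a simply connected complex $X_1$. Since $b_1(M)=0$, the map
\[
\pi_2(X_1)\otimes\Q=H_2(X_1;\Q)\to H_2(X_1,M;\Q)
\]
is onto. Attach $3$-cells along spheres that give a basis of the last space. We get a simply connected complex $X_2$ with $H_*(X_2,M;\Q)=0$.

If $n$ is odd, then $H_2(X_2;\Z)$ is finite. In this case we also attach the cone on a map from the Moore space of type $(H_2(X_2;\Z),2)$ that induces an isomorphism on $H_2$. This makes the complex $2$-connected and does not change its rational homology. The dimension of the complex is still $n$. Now pass to a minimal cell structure \cite[Proposition 4C.1]{Ha} and apply Lemma~\ref{l:block}. This gives $X$ and $f$.

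The complex $X$ is finite, simply connected and formal. (Formality over $\R$ and over $\Q$ are equivalent \cite[Theorem 12.1]{Su}.) For such a complex there are arbitrarily large integers $q$ and maps $r_q:X\to X$ that act on $H^k(X;\Q)$ as multiplication by $q^k$ for every $k$. This result goes back to Sullivan and Shiga \cite{Su,Sh}; see \cite[Corollary 1.1]{Ma}.

Put $F_q=r_qf$. Then $\deg_eF_q=q^n\deg_ef$, and every $x\in H^k(M;\R)$ is the image under $F_q^*$ of the class $q^{-k}(f^*)^{-1}x$. Apply Proposition~\ref{p:fibers} to $F_q$. By Proposition~\ref{p:metric} and Lemma~\ref{l:calibr} we get a Riemannian metric $\gm^{(q)}$ on $M$ with
\[
\IQ(\gm^{(q)})\le C,\qquad\vol(\gm^{(q)})\le Cq^n,\qquad\|x\|\le Cq^{-k}|x|,
\]
where $C$ does not depend on $q$. The last estimate means that $\sigma(\gm^{(q)})\ge cq$ for some $c>0$. Rescale the metric so that $\sigma=1$. Then its volume is at most $Cc^{-n}$, while $\IQ\le C/(cq)$.

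The stable systoles of the rescaled metrics are bounded away from zero. After one more rescaling by a fixed factor, the metrics satisfy Definition~\ref{d:free}.
\end{proof}

\begin{cor}\label{c:equiv}
Let $b_1(M)=0$, and suppose that $n$ is even or $b_2(M)=0$. Then the following conditions are equivalent:
\begin{enumerate}
\item $M$ is formal;
\item $M$ is isoperimetrically free;
\item there is no $C$ for which \eqref{eq:main} holds for all metrics on $M$.
\end{enumerate}
\end{cor}

\begin{proof}
Combine Theorems~\ref{t:nonformal} and~\ref{t:formal}.
\end{proof}

\begin{cor}\label{c:square}
A closed orientable manifold $M$ with $b_1(M)=0$ is formal if and only if $M\times M$ is isoperimetrically free.
\end{cor}

\begin{proof}
A product is formal if and only if its factors are, see \cite{FM}. So the result follows from Corollary~\ref{c:equiv} for $M\times M$.
\end{proof}

\begin{cor}\label{c:kahler}
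Every closed simply connected K\"ahler manifold of complex dimension at least $2$ is isoperimetrically free.
\end{cor}

\begin{proof}
Such a manifold is formal by \cite{DGMS}.
\end{proof}

\begin{rem}\label{r:odd}
We do not know whether Theorem~\ref{t:formal} holds when $n=2m+1$ and $b_2(M)>0$. The manifold $S_e$ of a $2$-cell then has dimension $2m-1$, and our argument would need $H_{m-1}(S_e;\Q)=0$. Surgery in the interior cannot achieve this in general, since half of $H_{m-1}(\partial S_e;\Q)$ survives in $S_e$. With $m-1$ in place of $m$ in Propositions~\ref{p:fibers} and~\ref{p:metric}, the proof still gives metrics with $\sigma=1$, bounded volume, and arbitrarily small $\IQ_k$ for all $k\le m$. So only the quotient $\IQ_{m+1}$ is in question.
\end{rem}

\end{document}
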